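\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\theenumi}{\alph{enumi}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathbf e}
\newcommand{\C}{\mathcal C}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\SL}{SL}

\title[Generalized Baumslag--Solitar groups of integral rank two]{The isomorphism problem for generalized Baumslag--Solitar groups of integral rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A generalized Baumslag--Solitar group (GBS group) is the fundamental group of a finite graph of infinite cyclic groups, and is specified by a graph with integer labels. We solve the isomorphism problem for all GBS groups whose integral moduli generate an abelian group of rank at most two. No restriction is placed on the graph. In particular the problem is solvable when one of the two graphs has first Betti number at most two, and when its labels involve at most two primes.
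\end{abstract}

\maketitle

\section{Introduction}

A \emph{generalized Baumslag--Solitar group}, or GBS group, is the fundamental group of a finite graph of groups whose vertex and edge groups are all infinite cyclic. It is specified by a \emph{labeled graph}, that is, a finite connected graph with a non-zero integer at each end of each edge. One group has many labeled graphs. The \emph{isomorphism problem} asks for an algorithm that recognizes when two of them define the same group.

The difficulty comes from elements that are conjugate to their own powers. An integer $r$ is an \emph{integral modulus} of $G$ if some non-trivial element $a$ of a vertex group is conjugate to $a^r$. The \emph{integral rank} $d(G)$ is the rank of the subgroup of $\mathbb Q^\times$ that these integers generate. They lie in the image of the modular homomorphism. Hence $d(G)$ is at most the first Betti number of the graph, and at most the number of primes dividing the labels.

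Forester \cite{F} solved the isomorphism problem when $d(G)=0$. Levitt \cite{L} solved it when $\mathrm{Out}(G)$ has no non-abelian free subgroup. Clay and Forester \cite{CF} treated graphs with no mobile edge and graphs of first Betti number one. Later work covers graphs with one mobile edge (Dudkin \cite{D}), certain finite index subgroups (Casals-Ruiz, Kazachkov and Zakharov \cite{CKZ}), and non-ascending roses with at most three petals (Wang \cite{W}).

The closest earlier work is that of Ascari, Casals-Ruiz and Kazachkov. They found moves that relate isomorphic graphs without changing the number of vertices or edges \cite{ACK1}. With these they solved the problem for graphs with one quasi-conjugacy class and full-support gaps \cite{ACK2}, and for graphs with one vertex and two edges \cite{ACK3}. See \cite{AC} for an application to random graphs. These results leave open the case $d(G)=1$ and the case of Betti number two. Our main theorem contains both.

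\begin{theorem}\label{th:main}
There is an algorithm that takes two labeled graphs, one of which defines a group of integral rank at most two, and decides whether their groups are isomorphic.
\end{theorem}

\begin{corollary}
Isomorphism of GBS groups is decidable when one of the two labeled graphs
\begin{enumerate}
\item has first Betti number at most two, or
\item has labels involving at most two primes, or
\item defines a group with at most three generators.
\end{enumerate}
\end{corollary}

Case (c) follows from (a), since a three-generator group that maps onto a free group of rank three is free. The theorem says nothing about groups of integral rank three or more, and gives no useful bound on the running time.

By \cite{ACK1,ACK2}, the problem reduces to questions about \emph{systems}. These are finite tuples of edges subject to a few moves, and we describe them in Section~\ref{sc:prelim}. Equivalence of systems is recursively enumerable, so the task is to certify inequivalence. As in Leroux's treatment of vector addition systems \cite{Le}, our certificate is a finitely described set that is closed under the moves. The description uses Presburger arithmetic together with rational subsets of $\SL_2(\Z)$. Nearly all of the work goes into showing that a certificate exists, so the constants we choose need not be computed.

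Section~\ref{sc:loops} shows that a loop with large modulus can be changed almost at will. A loop with small modulus may be stuck for a long time, and may then be released after other edges have moved. Section~\ref{sc:frozen} proves a dichotomy: either the loop survives in every equivalent system, or it can be enlarged where it stands. This allows us to drop the hypothesis of full-support gaps, and it is the main use of the bound on the rank. Section~\ref{sc:high} classifies systems in which some ends are prescribed and the rest are large, and Section~\ref{sc:definable} builds the certificates. Section~\ref{sc:end} treats the remaining systems and proves Theorem~\ref{th:main}.

Several ideas are adapted from earlier work. Our cycles are versions of the monotone cycles of \cite{CF}, and Proposition~\ref{pr:persist} extends an argument given there. Anchors are the minimal regions of \cite{ACK2}, and frozen cycles generalize its rigid vectors. The flexibility of three large loops was found in \cite{ACK2}. The failure of flexibility for two loops is the limit angle of \cite{ACK3}.

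\section{Preliminaries}\label{sc:prelim}

\subsection{Sets with a monoid action}

Fix a finite set $S$ of primes. For $F\subseteq S$ let $M_F$ be the multiplicative monoid of non-zero integers whose prime factors lie in $F$. Let $K_F$ be its group of fractions and $\omega_F$ the product of the primes in $F$. We drop the subscript when $F=S$. The \emph{support} $\supp u$ is the set of primes occurring in $u$, and the \emph{units} are $\pm1$.

Let $X$ be a finitely generated $M$--set, that is, a quotient of finitely many copies of $M\cong\{\pm1\}\times\mathbb N^S$. In these coordinates equality in $X$ is definable in Presburger arithmetic, by a formula computable from a finite presentation \cite{ES,T}. We call sets and relations defined by such formulas \emph{Presburger}.

A point $y$ lies \emph{above} $x$ if $y\in xM$. This preorder has finitely many minimal classes, called \emph{anchors}, and every point lies above one of them. We choose a point in each anchor and call it an anchor as well. The \emph{type} of $x$ is the union of the supports of the $u\in M$ with $xu=x$. It is \emph{full} if it is $S$. An anchor of empty type is \emph{rigid}, and has the form $\{m,-m\}$. There is a finite set $\W$ of non-units such that each point of non-empty type is fixed by some $w\in\W$ whose support is that type. We take $\W$ minimal.

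Let $X_F$ be obtained from $X$ by inverting $M_F$. Two points whose types contain $F$ are equal as soon as they are equal in $X_F$. The \emph{components} of $X$ are the preimages of the $K$--orbits $K/L_j$ of $X_S$. Let $L_X$ be the group generated by the stabilizers $L_j$. An anchor of full type is a whole component, which we call \emph{saturated}.

By the ascending chain condition on congruences and on $M$--subsets, there is a constant $c$ with the following properties for every $F$.
\begin{itemize}
\item[(C1)] If $x=y$ in $X_F$ then $x\omega_F^c=y\omega_F^c$.
\item[(C2)] If $x$ lies above an anchor $m$ in $X_F$ then $x\omega_F^c$ lies above $m$.
\item[(C3)] If $m,m'$ are rigid anchors and some point of $mM_F$ has the form $m'v$ with $v\in M-M_F$, then so does $m\omega_F^c$.
\end{itemize}

\subsection{Systems}

Fix a subgroup $L\leq K$ containing an element of $M$ with support $S$, and an equivariant map $\pi\colon X\to K/L$. An \emph{edge} is an unordered pair $(x,y)$ of points, its \emph{ends}, with $\pi(x)=\pi(y)$. We identify $(x,y)$ with $(-x,-y)$ and call $\pm\pi(x)$ its \emph{position}.

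For a $k$--tuple $\e$ of edges, $X/\e$ is the quotient $M$--set in which the ends of each edge are identified. We write $L(\e)$ for $L_{X/\e}$. The \emph{graph} of $\e$ has the components of $X$ as vertices, and its first Betti number is denoted $\beta$. The tuple is a \emph{system} if $X/\e\to K/L$ is a bijection. A \emph{loop} is an edge $(p,p\rho)$ with $\rho\in M$ a non-unit. We call $p$ its \emph{base} and the chosen element $\rho$ its \emph{modulus}.

\begin{definition}\label{def:moves}
Fix $n\geq1$. \emph{Equivalence} of systems, written $\sim$, is generated by reordering and the following moves, in which $u,u'\in M$.
\begin{enumerate}
\item A \emph{slide} replaces an end of an edge $e$ by a point equal to it in $X/(\e-e)$. It is a composition of \emph{elementary} slides $xv\mapsto yv$ over other edges $(x,y)$.
\item A \emph{swap} replaces loops $(p,p\rho)$, $(pu,pu\sigma)$ by $(p,p\sigma)$, $(pu,pu\rho)$. Here $u$ divides a power of $\rho$ and a power of $\sigma$.
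\item A \emph{connection} replaces a loop $(p,p\rho)$ and an edge $f=(q,pu)$ by $(q,q\rho)$ and $(p,qu')$. Here $uu'$ is a power of $\rho$. We say that it \emph{moves the loop along $f$}.
\item A \emph{translation} multiplies all ends in one saturated component by $\ell^n$, where $\ell\in L$.
\end{enumerate}
\end{definition}

Swaps and connections were introduced in \cite{ACK1}. Allowing unit moduli in them would give only compositions of slides. All moves preserve the multiset of positions. When we say that something \emph{can be replaced} or \emph{can be multiplied}, we mean that this change, with all other edges left as they are, gives an equivalent system. To multiply a loop is to multiply its modulus.

\begin{example}
Let $S=\{2,3\}$, let $X\subset M$ consist of the multiples of $4$ and the multiples of $9$, and let $L=\langle6\rangle$. The loops $(4,4\cdot 6)$ and $(9,9\cdot6)$ form a system. So do $(4,4\cdot6^2)$ and $(9,9\cdot6^3)$. They are inequivalent, since no move changes the first.
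\end{example}

Most of the paper is devoted to the following statement.

\begin{theorem}\label{th:systems}
Equivalence of systems is decidable, uniformly in $X$, $L$, $\pi$ and $n$, when $L$ has rank at most two.
\end{theorem}

\subsection{Cycles and routings}

A \emph{cycle} is a sequence of distinct edges $c_i=(p_i,p_{i+1}u_i)$, indexed cyclically, with $u_i\in M$, whose \emph{modulus} $\rho=\prod u_i$ is not a unit. To \emph{gather} it at $c_i$ is to slide the second end of $c_i$ over the other edges, producing the loop $(p_i,p_i\rho)$. The gathering at $c_{i+1}$ is carried to the gathering at $c_i$ by moving the loop along $c_i$ and then sliding.

A \emph{routing} assigns distinct edges $e_m=(m,m^+u_m)$ to the rigid anchors $m$, with $m^+$ an anchor, so that each periodic orbit of $m\mapsto m^+$ gives a cycle. We call $e_m$ the \emph{out-edge} of $m$. The ends of a system other than the first ends of out-edges are \emph{free}. A point $mu$ \emph{drains}, by passing over $e_m,e_{m^+},\dots$, to a non-rigid anchor or to a cycle of the routing. Modulo the edges involved, it is fixed by an element of $\W$ or by the modulus of that cycle.

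A \emph{gathered system} is a system with a routing whose cycles are all loops, called the \emph{routing loops}. Gathering the cycles of any routing produces one.

\begin{lemma}\label{lm:criterion}
A tuple $\e$ is a system if and only if its graph is connected, $L(\e)=L$, and the following holds for every $F\neq S$. Each anchor of $X_F$ of type $F$ is joined to a point outside all such anchors by a chain of $K_F$--multiples of edges. Every system has a routing.
\end{lemma}

\begin{proof}
In a system such an anchor $m$ is joined by a chain to $mw$, with $\supp w=S$, and $mw$ lies outside these anchors. Until the chain leaves them, its edges can only be multiplied by elements of $K_F$. The first edges of shortest such chains form a routing of $X_F$. The case $F=\emptyset$ gives the last statement.

Conversely, suppose the chains exist. A point of type $F\neq S$ in $X/\e$ would drain in $X_F$, and so be fixed by an element outside $M_F$. Thus all points have full type, and $X/\e=K/L(\e)$.
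\end{proof}

\begin{remark}\label{rm:still}
By this criterion, the following changes turn a system into a system.
\begin{enumerate}
\item Multiply a loop $e$ by an element of $L(\e-e)$, without shrinking the support of its modulus.
\item Given a loop $(p,p\rho)$, replace an end $pu$ of another edge $f$ by $pu'$, where $u'/u\in L(\e-f)$ has support in $\supp\rho$.
\end{enumerate}
Indeed, let $(p,p\rho)$ be the loop concerned. If $\rho\in M_F$ then chains in $X_F$ do not need the loop and are not affected by (b). Otherwise a chain that meets $p$ can end with the loop.
\end{remark}

\subsection{Rays and marked loops}

If $S=\emptyset$ then $X$ is finite and Theorem~\ref{th:systems} is trivial. From now on $S\neq\emptyset$ and $L$ has rank one or two.

The non-units of $L\cap M$ are called \emph{positive}. Those with support $S$ are \emph{interior}. In rank one there are no others. In rank two the others lie on two \emph{rays}: up to sign they are powers of positive elements $\delta_1$ and $\delta_2$. The supports $S_1,S_2$ of these are incomparable, with union $S$. In any element of $L$, the exponents of the primes outside $S_i$ all have the same sign. Every type is $\emptyset$, $S_1$, $S_2$ or $S$.

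Fix a large constant $D$. A positive element with support $F$ is \emph{big} if it is divisible by $\omega_F^D$, and \emph{deep} if it is big and interior. We require that no element of $\W$ is big. Further lower bounds on $D$ appear in Lemma~\ref{lm:big} and Section~\ref{ssc:stars}.

A point $p$ \emph{shelters} a positive element $\rho$ if $p$ lies in a rigid anchor and the point $p\rho$ has empty type, lies above no other anchor, and is not $p\rho'$ with $\rho'$ big. We then call the loop $(p,p\rho)$ \emph{sheltered}. If moreover $p\rho=p\rho'$, we call $\rho'$ a \emph{rewriting} of $\rho$. Neither $\rho'/\rho$ nor its inverse is positive. So if $L_X$ lies in a rank one group containing a positive element, rewriting changes only signs.

Let $B_i$ be the closure under rewriting of the set of non-big elements on ray $i$, and put $B=B_1\cup B_2$.

\begin{lemma}\label{lm:N}
In rank two, there is an integer $N\geq D$ with the following properties.
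\begin{enumerate}
\item $\delta_i^N$ is a power of every non-big element on ray $i$.
\item Let $\rho$ be non-big and divisible by $\omega_{S_i}^N$. Then $p$ shelters $\rho$ if and only if it shelters $\rho\delta_i$, and $\rho$ has no rewriting other than $\pm\rho$.
\item $B$ is finite and contains no multiple of the $N$th power of a positive element.
\end{enumerate}
Moreover each modulus has only finitely many iterated rewritings.
\end{lemma}

\begin{proof}
The positive elements that are not deep lie on finitely many half-lines $\{\rho\delta_i^j\}_{j\geq0}$. If $p$ fails to shelter one element of a half-line, it fails to shelter all late ones.

The same conclusion holds if $p\rho=p\rho'$ with $\rho'\neq\pm\rho$. If $\rho'/\rho$ is supported in $S_i$, then $p\rho$ has non-empty type. Otherwise write $\{\rho,\rho'\}=\{a,b\}$ so that $w=\delta_i^jb/a$ is interior for some $j$. Then $pa\delta_i^{jD}=paw^D$, and $aw^D$ is deep. This proves (b).

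Only finitely many positive elements are divisible by neither $\omega_{S_1}^N$ nor $\omega_{S_2}^N$, so the finiteness statements follow. Enlarging $N$ gives (a) and (c).
\end{proof}

\begin{definition}
In a \emph{marked system}, some sheltered loops are distinguished, together with their moduli. Equivalence of marked systems is generated by three kinds of moves:
\begin{enumerate}
\item moves that change only unmarked edges;
\item moving a marked loop along an unmarked edge to a point that shelters its modulus;
\item rewriting a marked modulus at its base.
\end{enumerate}
The group $L_0$ generated by $L_X$ and the marked moduli is constant on an equivalence class. A \emph{multiplier} is the $N$th power of a positive element of $L_0$.

An \emph{exit} for a sheltered loop $(p,p\rho)$ is another edge $(q,pu)$ such that $u$ divides a power of $\rho$ and $q$ does not shelter $\rho$. A class of marked systems is \emph{closed} if no marked loop has an exit in any of its members.
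\end{definition}

Systems may be marked from now on. In a routing, an anchor that carries marked loops will always have one of them as its out-edge.

\section{Changing a loop}\label{sc:loops}

\subsection{Ends above a loop}

\begin{lemma}\label{lm:above}
Let $e=(p,p\rho)$ be a loop with $\rho$ interior, and let $f$ be another edge, which is unmarked. Suppose that $e$ is unmarked or that the class is closed.
\begin{enumerate}
\item An end $pu$ of $f$ can be replaced by $pu'$ whenever $u'/u\in L(\e-f)$.
\item If $f=(pu,pv)$ then $f$ can be replaced by $(pu\ell,pv\ell)$, for any $\ell\in L$ with $u\ell,v\ell\in M$.
\end{enumerate}
The same holds without $e$ if $p$ lies in a saturated component, provided we use only $n$th powers of elements of these groups.
\end{lemma}

\begin{proof}
(a) Points above $p$ have full type in $X/(\e-f)$. So slides multiply $pu$ by any element of the stabilizer of its component there. If $f$ does not separate the graph, this stabilizer is $L(\e-f)$. Otherwise move $e$ along $f$, do the same on the other side, and move $e$ back.

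(b) Slide so that $f=(pu,puw)$ with $w$ interior. Then $e$ is unmarked, since $f$ would be an exit. The group $L$ is generated by $L(\e-f)$ and $w$, so by (a) it suffices to treat $\ell=w$. Swap, slide both ends of $(pu,pu\rho)$ over $(p,pw)$, and swap back.

In a saturated component, the factors that slides do not provide are obtained by a translation. The ends of other edges in that component can then slide back to their old places, since $f$ is available to them.
\end{proof}

\begin{lemma}\label{lm:return}
Let $e=(p,p\rho)$ and $f=(q,pu)$ be unmarked, with $u$ dividing a power of $\rho$. Let $\rho'\in\rho L(\e-e-f)$ be positive, with $\supp\rho'\supseteq\supp\rho$. Write $[v,\sigma]$ for the tuple in which $e,f$ are replaced by $(q,q\sigma)$, $(p,qv)$. Suppose that $[v,\rho]\sim[v,\rho']$ whenever $[v,\rho]$ is a system, $\rho$ divides $v$, and $\supp v=\supp\rho$. Then $\rho$ can be replaced by $\rho'$ in $\e$.
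\end{lemma}

\begin{proof}
Take $r$ large and put $v_j=\rho^{r-j}\rho'^j/u$. Then $\e\sim[v_0,\rho]\sim[v_0,\rho']$, and a connection takes $[v_r,\rho']$ to the desired system. If $\rho'$ is interior, Lemma~\ref{lm:above} joins the two. Otherwise $\rho$ and $\rho'$ lie on one ray. By Remark~\ref{rm:still} the hypothesis applies to give
\[
[v_j,\rho']\sim[v_j\rho',\rho']\sim[v_j\rho',\rho]\sim[v_{j+1},\rho]\sim[v_{j+1},\rho'].\qedhere
\]
\end{proof}

\subsection{Big loops}

\begin{lemma}\label{lm:big}
The following holds if $D$ is large enough in terms of $X$ and $k$. Let $e=(p,p\rho)$ be an unmarked loop, with $\rho$ big of support $F$. Choose a routing, and let $L^+$ be generated by $L_0$ and the moduli of the loops of the routing other than $e$. If $F=S$, include the moduli of all interior loops other than $e$. Then $\rho$ can be replaced by any positive $\rho'\in\rho L^+$ divisible by $\omega_F^D$.
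\end{lemma}

\begin{proof}
Put $Z=X/(\e-e)$ and $D_0=\lfloor D/(c+1)\rfloor$.

\emph{The case $F=S$.} We prove this for moduli divisible by $\omega^{D_0}$. First suppose only that $\rho,\rho'$ are divisible by $\omega^{c(k+2)}$, but that $\ell=\rho'/\rho$ lies in a single $L_j$ or is the modulus of one permitted loop $e_0$. We use induction on the distance in the graph from $p$ to the component concerned. Let $f_1,\dots,f_d$ be a shortest path.

Suppose that $p\omega^{ci}$ lies, in $Z$, above a point of the $i$th component of the path. Write $f_{i+1}=(q,q')$ with $q$ in that component, and let $m$ be an anchor below $q$. By (C2), $p\omega^{c(i+1)}$ lies above $m$ in $Z$. Since $\e$ is a system, a chain of edges joins $m$ to a point above $q$.
\begin{itemize}
\item If this chain uses $e$ before any use of $f_{i+1}$, then $q$ slides to a point above $p$ without using $e$. Moving $e$ along $f_{i+1}$ shortens the distance. Induction and Lemma~\ref{lm:return} replace $\rho$ by $\rho'$, and $q$ slides back.
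\item Otherwise $m$ lies above $q'$ in $Z$, and we go on to $i+1$.
\end{itemize}

Suppose we reach the last component. If $\ell\in L_j$ then $p\rho=p\rho'$ in $Z$, by (C1). The same is true if $p\rho$ lies above the base of $e_0$ in $Z$, which is automatic when that base is in an anchor. If not, then $e_0$ is interior and unmarked, and the dichotomy above slides it to $(pv,pv\ell)$ without using $e$. Now swap, slide $pv\rho$ to $pv\rho\ell$, swap back, and return $e_0$ to its place.

For $D_0$ large, two multiples of $\omega^{D_0}$ that differ by an element of $L_X$ are joined by a sequence of multiples of $\omega^{c(k+2)}$ with consecutive ratios in $\bigcup L_j$. To find it, follow the straight segment between their exponent vectors. For general $\ell$, first multiply by the loop moduli that occur with positive exponent, then by the factor in $L_X$, and then divide by the remaining moduli.

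\emph{The case $F=S_i$.} Call $e$ \emph{well placed} if $p\omega_F^c=pv$ in $Z$ for some $v\in M-M_F$. In that case put $\ell_0=(v/\omega_F^c)^{D_0}$. Then $p\rho=p\rho\ell_0$ and $p\rho'=p\rho'\ell_0$ in $Z$. Both new moduli are divisible by $\omega^{D_0}$, so the first case applies.

If $p\omega_F^c$ has non-empty type in $Z$ then $e$ is well placed. Indeed that type cannot be $F$, because $Z_F=(X/\e)_F$ has only points of full type. In particular $e$ is well placed if it is not an out-edge, since then $p$ drains without it.

So let $e=e_p$ and $p^+=p$. By Lemma~\ref{lm:return} it suffices to make $e$ well placed by draining an end of one other edge and moving $e$ along that edge. Let $A$ be the set of rigid anchors that drain to a point of $pM_F$, and put $U=AM_F$.

For $m\in A$, move $e$ to $m$ along $e_m$ (doing nothing if $m=p$). Afterwards each anchor either has non-empty type in $Z$ or drains to $m$, and it drains into $mM_F$ only if it lies in $A$. By (C2) and (C3), the loop is now well placed unless every equation $mu=m'v$, with $u\in M_F$ and $m'$ an anchor, has $m'\in A$ and $v\in M_F$.

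Suppose the latter holds for all $m\in A$. Then $pw\notin U$ for interior $w$. So some multiple of an edge leads out of $U$, and hence there is an edge $f=(q',q)$ with $q\in U$ and $q'\notin U$. By the definition of $A$, this edge is neither an out-edge nor marked. Drain $q$ into $pM_F$ and move $e$ along $f$. The new edge serves as the out-edge of $p$. Thus the loop is no longer an out-edge, and it is well placed.
\end{proof}

\begin{remark}\label{rm:deepen}
In the second case we may move the loop back to $p$ while its modulus is $\rho\ell_0$. So a big routing loop can be made divisible by $\omega^{D_0}$ without changing the other routing loops.
\end{remark}

\begin{corollary}\label{co:ray}
Let $(p,p\rho)$ be an unmarked loop with $\rho$ big and on a ray, and let $s\in L_0$ lie on the same ray. Then an end $pu$ of another unmarked edge can be replaced by $pus$, and conversely.
\end{corollary}

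\begin{proof}
Replace $\rho$ by $\rho s$, slide $pu$ to $pu\rho s$, restore $\rho$, and slide to $pus$. All tuples involved are systems by Remark~\ref{rm:still}.
\end{proof}

\subsection{Exits}

If $f=(q,pu)$ is an unmarked exit for $e$, there is a routing with no cycle through $f$. Take a loop based at $p$ as the out-edge there, and if $f=e_q$ set $q^+=p$.

\begin{lemma}\label{lm:exit}
Let $e=(p,p\rho)$ be an unmarked loop that is unsheltered or has an exit $f$. Choose a routing in which no cycle contains $e$ or $f$, other than $e$ itself and marked loops. Then one of the following holds.
\begin{enumerate}
\item The loop $e$ can be multiplied by every multiplier.
\item It can be multiplied by every power of some $w$ on a ray, where neither $w$ nor $\rho w^D$ is big. This $w$ lies in $\W$, or is the modulus of a marked loop or of a cycle of the routing other than $e$.
\end{enumerate}
If $\W=\emptyset$, and $\rho$ and all these moduli are interior, then $\rho$ can be replaced by any deep element of $\rho L_X$.
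\end{lemma}

\begin{proof}
Suppose first that $e$ is unsheltered, or that a marked loop is based at $\pm p$. If $p\rho=p\rho'$ with $\rho'$ big, Lemma~\ref{lm:big} gives everything. Otherwise we find a positive $w$ fixing $p\rho$ in $X/(\e-e)$.

If $p\rho$ has non-empty type in $X$, take $w\in\W$. If not, $p\rho=mu$ for an anchor $m$ whose out-edge is not $e$. If $m$ drains without using $e$, this gives $w$. If $m$ drains to $pv$, slide the second end of $e_m$ to $pv\rho^2$. Then $w=uv\rho$ fixes $m$. This slide can be undone once $\rho$ has been changed, by Lemma~\ref{lm:above} or Corollary~\ref{co:ray}.

Let $s$ be a multiplier. If $\rho w^D$ is big, as it is when $\rho$ divides $w$, we pass from $\rho$ to $\rho w^D$, to $\rho w^Ds$, and to $\rho s$. The middle step is Lemma~\ref{lm:big}. If $w$ is the big modulus of a cycle, gather that cycle. By Lemma~\ref{lm:big} and slides, the pair of moduli then passes through
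\[
(\rho,w),\quad(\rho,ws),\quad(\rho ws,ws),\quad(\rho ws,w),\quad(\rho s,w).
\]
In the remaining case (b) holds. Under the last hypothesis, $w$ is interior and fixes $m$. So it fixes $p\rho'$ for every deep $\rho'$, and we pass through $\rho w^D$ and $\rho'w^D$.

Otherwise $f$ is unmarked, and we move $e$ along it. The new edge $(p,qv)$ serves as the out-edge of $p$, and the loop replaces $f$ if that was an out-edge. Any new cycle has modulus divisible by $\rho$, so it cannot give (b). Hence the first part applies, with an outcome independent of $v$. Lemma~\ref{lm:return} completes the proof.
\end{proof}

\section{Frozen cycles}\label{sc:frozen}

In this section $L$ has rank two.

\subsection{Persistence}

\begin{definition}
A cycle $\gamma$ of unmarked edges is \emph{sheltered} if the points $p_i$ lie in distinct anchors and all shelter its modulus. Let $\e[\gamma]$ be obtained by gathering $\gamma$ and marking the resulting loop. Its class does not depend on where we gather. The cycle is \emph{frozen} if it is sheltered and the new marked loop has no exit in any member of this class.
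\end{definition}

\begin{proposition}\label{pr:persist}
Let $\gamma$ be a frozen cycle of $\e$.
\begin{enumerate}
\item No loop outside $\gamma$ has its base below an end of $\gamma$.
\item $\gamma$ is a cycle of every routing.
\item Every $\e'\sim\e$ has a frozen cycle $\gamma'$ with $\e'[\gamma']\sim\e[\gamma]$.
\end{enumerate}
\end{proposition}

\begin{proof}
A point below the end $p_iu_{i-1}$ has the form $p_iu$, with $p_iuv=p_iu_{i-1}$. We may replace $u_{i-1}$ by $uv$. This is a rewriting in $\e[\gamma]$, and the cycle stays sheltered because its own edges are not exits. So we may assume that $u$ divides $\rho$. We use the following observation.

\smallskip
$(*)$ \emph{If $f=(q,p_iu)$ is an edge outside $\gamma$ with $u$ dividing $\rho$, then $q$ shelters $\rho$, $f$ is not a loop, and $q\neq\pm p_j$ for all $j$.}
\smallskip

The first claim says that $f$ is not an exit. If $f$ were a loop, its base would lie below $p_iu$, and its other end, which is in no rigid anchor, would make it an exit. If $q=\pm p_j$, gather at $c_i$ and slide $q$ along $\gamma$ and once over the loop. This creates an exit. Now (a) follows.

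For (b), apply $(*)$ repeatedly, sliding ends back to $p_i$. The edges outside $\gamma$ that can be reached from $p_i$ through anchors have both ends in rigid anchors. They form a tree containing no other $p_j$. A routing must direct this tree towards $p_i$. It must then use the edges of $\gamma$ as the out-edges of the $p_i$, and in the forward direction, since some $u_i$ is not a unit.

For (c), consider one move, taking slides to be elementary. If it changes no edge of $\gamma$, take $\gamma'=\gamma$. Here we use that gathering does not alter $X/(\e-f)$ for $f\notin\gamma$.

Suppose an end of $c_i$ slides over $f$. If $f\notin\gamma$, insert $f$ in the cycle next to $c_i$. The new cycle is sheltered by $(*)$. If $f\in\gamma$, then $f$ is the neighbor of $c_i$ at that end, because each end of $\gamma$ lies above only one anchor. In this case delete $f$ from the cycle. Now gather at $c_i$ before and after the move. The results are equal if the second end slid, and differ by moving the loop along $f$ if the first end slid.

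Finally suppose that a swap or connection involves an edge of $\gamma$. A loop in $\gamma$ is all of $\gamma$. So by $(*)$ the move is a connection, and $\gamma$ is the loop being moved. As there is no exit, this is a move of marked systems, after a rewriting.
\end{proof}

By (a), gathering $\gamma$ preserves the exits of other loops. Applying the proposition to the marked loops in reverse order gives the following.

\begin{corollary}\label{co:unmark}
Let $\Omega$ be a closed class. Consider the unmarked systems from which a member of $\Omega$ is obtained by successively gathering and marking sheltered cycles. They form one equivalence class. In each of them $L_0\subseteq L(\e-f)$ whenever $f$ has an end above the base of another loop.
\end{corollary}

The last statement holds because, by (a), such an $f$ lies in none of the cycles.

\subsection{Loops that are not frozen}

A sheltered loop that is not frozen can be carried to an exit, where Lemma~\ref{lm:exit} enlarges it. The next lemma carries the enlarged loop back.

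\begin{lemma}\label{lm:transport}
Let $\e\sim\e'$, and let $e$ be a marked loop, of modulus $\rho$ in $\e$. Let $s$ lie in the group generated by $L_X$ and the other marked moduli. Suppose that either
\begin{enumerate}
\item $s$ is the $N$th power of a positive element, or
\item $\omega_{S_i}^N$ divides $\rho$, and $\rho s$ is deep or is an element of $\rho\delta_i^{\Z}$ divisible by $\omega_{S_i}^N$.
\end{enumerate}
Then unmarking $e$ and multiplying it by $s$ turns $\e$ and $\e'$ into equivalent systems.
\end{lemma}

\begin{proof}
Consider one move. A rewriting $p\rho=p\rho'$ gives $p\rho s=p\rho's$. In case (b) this uses Lemma~\ref{lm:N} and (C1). A slide over $e$, or a move of $e$ along an edge, can be made with the new loop. The result differs from the desired one in a single end, which lies above the base of $e$, by powers of $s$ and $\rho s$. Either $\rho s$ is interior, or it is big and on the same ray as $s$. So Lemma~\ref{lm:above} or Corollary~\ref{co:ray} corrects this end. Other moves are unaffected.
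\end{proof}

\begin{lemma}\label{lm:push}
Let $e$ be an unmarked routing loop of a gathered system. Suppose that $e$ is not frozen, and let $\rho$ be its modulus.
\begin{enumerate}
\item If each ray not containing $\rho$ meets $L_0$, then $e$ can be multiplied by every multiplier on some ray that meets $L_0$.
\item Let $s$ be a multiplier. Suppose that, for each ray $i$ not containing $s$, no point of $X$ has type $S_i$ and no marked or routing loop other than $e$ has modulus in $B_i$. Then $e$ can be multiplied by $s$.
\item If $\rho\in B$ and $L_0$ contains a positive element, then $e$ can be multiplied by the $N$th power of a positive element of the group generated by $L_0$ and the moduli of the other routing loops.
\end{enumerate}
\end{lemma}

\begin{proof}
If $e$ is unsheltered, all three follow from Lemma~\ref{lm:exit}. Otherwise mark $e$, and call the resulting class $\Omega_e$. Pass to a member of $\Omega_e$ in which $e$ has an exit, and gather a routing as in Lemma~\ref{lm:exit}. By Lemma~\ref{lm:transport}, to multiply $e$ by a multiplier it suffices to do so there.

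Part (a) is now immediate. Note that if rewriting has changed more than the sign of $\rho$, then $L_0$ has rank two and meets both rays.

For (b), call a routing loop an \emph{obstacle} if its modulus is not big and lies on a ray containing neither $s$ nor the current modulus of $e$. If there is no obstacle, Lemma~\ref{lm:exit} multiplies $e$ by $s$. An obstacle is neither marked nor frozen in $\Omega_e$. Otherwise, by Proposition~\ref{pr:persist}, it would come from a loop of the original system that the hypothesis excludes. If the modulus of $e$ lies on a ray, we remove each obstacle by applying (a) within $\Omega_e$. This leaves the exit unchanged. If the modulus is interior, we use (c) within $\Omega_e$ instead.

We prove (c) using only the first of these two cases. If $L_0$ has rank two, use (a). Otherwise rewriting changes only signs, and we may assume that $\rho$ lies on ray $1$. By (a) we may assume that ray $2$ does not meet $L_0$. If $\Omega_e$ has no frozen cycle on ray $2$, the argument for (b) applies with any multiplier. If it has one, this cycle is a routing loop $g$ of the original system. By Proposition~\ref{pr:persist}, $e$ reaches an exit with both $e$ and $g$ marked. So $e$ is not frozen once $g$ is marked, and (a) applies in that class.
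\end{proof}

\begin{lemma}\label{lm:long}
Let $e$ be as in Lemma~\ref{lm:push}, with $\rho$ divisible by $\omega_{S_i}^N$, and let $s$ be a multiplier on ray $i$. Then $\rho$ can be replaced by any element of $\rho s^{\Z}$ divisible by $\omega_{S_i}^N$.
\end{lemma}

\begin{proof}
If $\rho$ is big use Lemma~\ref{lm:big}. Otherwise, by Lemma~\ref{lm:transport}, we may assume that $e$ is unsheltered or has an exit. By Lemma~\ref{lm:N} this is then true for both moduli. Apply Lemma~\ref{lm:exit} to the smaller one. In alternative (b), $w$ lies on ray $i$, since the $D$th power of an element on the other ray would make the modulus deep. So $s$ is a power of $w$.
\end{proof}

\begin{proposition}\label{pr:sharp}
Suppose that $L_0$ has rank one and contains a multiplier $s$. For a gathered system $\e$, let $\e^\sharp$ denote any system obtained by multiplying each unmarked routing loop by a positive power of $s$. If $\e\sim\e'$ are gathered, then $\e^\sharp\sim\e'^\sharp$ for suitable powers. If $\e$ has no frozen cycle, then $\e\sim\e^\sharp$ for all powers.
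\end{proposition}

\begin{proof}
We enlarge the routing loops of $\e$ and $\e'$ one at a time, keeping the two systems equivalent. A loop that is not frozen is enlarged by Lemma~\ref{lm:push}. A frozen loop has a partner among the routing loops of the other system, by Proposition~\ref{pr:persist}. We multiply both by $s$, using Lemma~\ref{lm:transport}.

If $s$ lies on a ray, treat first the loops on the other ray, by Lemma~\ref{lm:push}(a), and then all loops, by (b).

If $s$ is interior, treat first the loops with modulus in $B$, by (c), and then all loops, by (b). Modulo $L_0$, each use of (c) multiplied one modulus by powers of the others. Now that all the moduli are deep, Lemma~\ref{lm:big} undoes these steps in reverse order. High powers of $s$ keep the moduli deep while it does so.

If $\e$ has no frozen cycle then neither does any equivalent system, so every step is an equivalence. The powers are then immaterial, by Lemmas~\ref{lm:big} and~\ref{lm:long}.
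\end{proof}

\section{Systems with high ends}\label{sc:high}

A \emph{pattern} prescribes the values of some ends, called \emph{low}, among them both ends of each marked loop. Let $X'$ be the quotient of $X$ by the edges with two low ends, and put $L'=L_{X'}$. The other edges form a system over $X'$, whose slides, swaps and connections lift to $X$. Let $\Lambda$ be its graph, $h$ its first Betti number, and $D'$ the least constant for which Lemma~\ref{lm:big} holds over $X'$.

A system \emph{fits} the pattern if its low ends are as prescribed and its other ends are \emph{high}, meaning that they lie in $X\omega^H$. Here $H\geq c$ is a large constant depending on the pattern. We choose it so that a high point lies above $p\omega^{D'}$ in $X'$, for every low end or anchor $p$ in its component. By (C1), high points are determined by their images in $X_S$.

Direct each edge of $\Lambda$ that has a low end away from that end. Call a vertex \emph{rich} if its stabilizer contains an interior element. High points in a rich vertex have full type in $X'$. Any other vertex has an outgoing edge. Indeed its anchors must lie above ends of edges of $\Lambda$, and such an end cannot be high.

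A fitting system is \emph{standard} if $h$ edges of $\Lambda$ are loops with moduli divisible by $\omega^{D'}$. The other edges then separate $\Lambda$.

\begin{lemma}\label{lm:standard}
Suppose two systems fit the pattern, and corresponding ends have the same component and the same image under $\pi$. Then both can be made standard by sliding corresponding high ends along the same paths in $\Lambda$. The first loop may be taken to be the gathering of a given directed cycle of $\Lambda$.
\end{lemma}

\begin{proof}
Let $e=(p,q)$ be a non-separating edge not yet of the required form, with $q$ high. Follow outgoing edges from $q$. If we meet $e$, we have gathered a directed cycle, and $e$ is of the required form. Otherwise we reach a rich vertex or a directed cycle, so $q$ can be multiplied by arbitrary powers of an interior element. After a power large enough for both systems, it slides along a path avoiding $e$ to a suitable multiple of $p$. Repeat.
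\end{proof}

\begin{lemma}\label{lm:offsets}
There is $N'$, depending on the pattern, with the following property. In a standard system in a closed class, a high end of a separating edge of $\Lambda$ can be multiplied by any $N'$th power in $L$, provided it stays high. The same holds for both ends together of a loop with high base. If no vertex is rich, we may take $N'=1$.
\end{lemma}

\begin{proof}
Let $f$ be the edge and $q$ the end or base. Let $\Lambda_q$ be the component of $\Lambda-f$ containing $q$. Following outgoing edges shows that $q$ has full type in $X/(\e-f)$, as does any high point in its place.

If $\Lambda_q$ contains one of the $h$ loops, slide above that loop, apply Lemma~\ref{lm:above}, and slide back. This is always the case when no vertex is rich.

Otherwise $\Lambda_q$ is a tree, and the stabilizer of $q$ in $X/(\e-f)$ is one of finitely many subgroups of $L$. If it has finite index, slides suffice. If not, all its positive elements are interior. So in a routing over $X$, the point $q$ drains without $f$ to a saturated component or to a cycle with interior modulus. Gather that cycle, apply Lemma~\ref{lm:above}, and undo the slides.
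\end{proof}

Given a homomorphism $\Delta\colon\Z^h\to L/L'$, call a vector \emph{good} if its image has a representative in $M$ divisible by $\omega^{D'}$.

\begin{lemma}\label{lm:nielsen}
Suppose two standard systems differ only in the moduli of their $h$ loops. Let these represent $\Delta(b_1),\dots,\Delta(b_h)$ and $\Delta(b_1'),\dots,\Delta(b_h')$, for two bases of $\Z^h$ with the same orientation. If $h=2$, suppose also that $b_1$ and $b_1'$ are joined by a sequence of good vectors in which consecutive terms form bases. Then the systems are equivalent.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:big} over $X'$, a basis of good vectors determines the system up to equivalence. By the same lemma we may add to one vector any combination of the others, if the result is good. This settles $h\leq1$.

We may also replace $(b_i,b_j)$ by $(b_j,rb_j-b_i)$ for large $r$. To do so, add a large multiple of $b_j$ to $b_i$, and slide the second end of the $i$th loop along separating edges until it lies above the base of the $j$th. Make a connection with a large exponent, and slide the new end back along the same path.

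It follows that two good bases with the same orientation and a common vector give equivalent systems. Put the common vector first and perform elementary operations on the others, adding multiples of the first to keep them good. This settles $h=2$.

If $h\geq3$, choose a rank two direct summand containing $b_1$ and $b_1'$, and a vector $v$ extending a basis of it to part of a basis of $\Z^h$. For large $r$ the vector $v+rb_1$ is good. It lies in a good basis with $b_1$, and in another with $b_1'$, each of either orientation we wish.
\end{proof}

For $h=2$ we will use a standard property of Farey sequences. Two primitive vectors in an open half-plane are joined by a sequence of primitive vectors lying between them, in which consecutive terms form bases.

\section{Definable invariants}\label{sc:definable}

\subsection{Definable sets}

Fix a multiset of positions, and consider tuples with these positions and connected graph. Fix a subgroup $L_1$ with $L_X\leq L_1\leq L$ and $L/L_1$ of rank at most one. Let $\varphi\colon L\to\Z$ vanish on $L_1$, and be onto if that rank is one. Transport around closed paths in the graph of $\e$ defines a homomorphism from its first homology to $L/L_X$. Composing with $\varphi$ gives a cohomology class $\varphi_\e\in\Z^\beta$, which is a Presburger function of $\e$.

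A set of primitive vectors in $\Z^2$ is \emph{regular} if the matrices with first row in that set form a rational subset of $\SL_2(\Z)$.

\begin{definition}
A set of tuples is \emph{definable} if it is a Boolean combination of Presburger sets, the set where $\varphi_\e$ is primitive, and sets where $\varphi_\e$ lies in a regular subset of a rank two direct summand. A relation between tuples is \emph{compatible} if it is a finite union of Presburger relations, on each of which $\varphi_{\e'}$ is the image of $\varphi_\e$ under a fixed isomorphism.
\end{definition}

The preimage of a definable set under a compatible relation is effectively definable. Elementary slides, swaps, translations and gathering are compatible. So is multiplication of ends by elements of $L_1$.

\begin{lemma}\label{lm:empty}
Emptiness of a definable set is decidable.
\end{lemma}

\begin{proof}
After projecting, we have a Presburger condition on $\varphi_\e$, a condition of primitivity or its negation, and regular conditions in finitely many planes. For vectors outside these planes, and for imprimitive vectors, the question lies in the existential theory of addition and divisibility. That theory is decidable \cite{Li}.

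Two of the planes share at most two primitive vectors, so it remains to treat primitive vectors in one plane. Rational subsets of $\SL_2(\Z)$ form an effective Boolean algebra containing the sets $\{g: u^{\top}gv\geq\lambda\}$, for rational vectors $u,v$ and rational $\lambda$ \cite[Sections 2 and 4]{COSW}. It also contains the congruence classes. By quantifier elimination, the primitive vectors of a Presburger subset of $\Z^2$ are therefore effectively regular.
\end{proof}

The condition $uu'=\rho^r$ in a connection is not Presburger, so we replace it. The \emph{test moves} are reorderings and sign changes of edges, elementary slides, swaps, translations, and the following moves on a loop $(p,p\rho)$ and another edge $(q,pu)$.
\begin{enumerate}
\item If $\rho$ is interior, replace $u$ by an element of $u\rho^jL_1\cap M$, where $|j|\leq1$.
\item Make a connection with $uu'=\rho^r$ and $0\leq r\leq r_0$. If $\rho$ is interior, require only $uu'\in\rho^rL_1$.
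\end{enumerate}
These are compatible, so by Lemma~\ref{lm:empty} we can decide whether a definable set is closed under them.

\begin{lemma}\label{lm:test}
For a computable $r_0$, a set closed under test moves is closed under equivalence. Conversely, a union of classes of unmarked systems is closed under test moves if, in each member, $L_1\subseteq L(\e-f)$ whenever $f$ has an end above the base of another loop.
\end{lemma}

\begin{proof}
The converse is Lemma~\ref{lm:above}. For the first statement we decompose a connection with $uu'=\rho^r$.

Let $\rho$ be interior. If $L_1$ contains an interior element, move (a) reduces $r$ to $0$. Otherwise we may take $\varphi>0$ on interior elements. The positions give $u=u_0\ell$ and $u'=u_0^{-1}\ell'$, with $\ell,\ell'\in L$ and $u_0$ in a finite set. We can compute $c_0$ such that $u_0^{\pm1}\ell L_1$ meets $M$ whenever $\varphi(\ell)\geq c_0$. If $r\geq2c_0+2$ then $\varphi(\ell/\rho)$ or $\varphi(\ell'/\rho)$ is at least $c_0$. So move (a), before or after the connection, lowers $r$.

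If $\rho$ lies on ray $i$, argue in the same way in $L\cap K_{S_i}$, using slides.
\end{proof}

\subsection{Constructing invariants}

In this subsection $L_1=L_0$, which is assumed to have corank at most one, and marked loops range over a finite set. The systems then form a definable set, by Lemma~\ref{lm:criterion}. The chains in that lemma have length at most $k$. The equation $L(\e)=L$ amounts to a congruence condition, together with primitivity of $\varphi_\e$ if $L/L_0$ is infinite.

\begin{lemma}\label{lm:cells}
The members of a closed class $\Omega$ that fit a given pattern form a definable set. It is Presburger if $L'$ has finite index.
\end{lemma}

\begin{proof}
We divide the fitting systems into finitely many definable sets, each contained in $\Omega$ or disjoint from it. Let $N''$ be a multiple of $3$, of $N'$, and of the order of the torsion subgroup of $L/L'$. First divide according to the components of the high ends and their classes modulo $N''$th powers in $L$. Fix one part.

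Each member has a surjection $\Delta_\e\colon H_1(\Lambda)\to L/L'$. If $L/L'$ is finite it is constant. Otherwise its torsion coordinate is constant, and its free coordinate $\varphi_\e$ is constant modulo $N''$. In either case, fixing one member with surjection $\Delta$, we have $\Delta_\e=\Delta\circ g$ for some $g\in\SL_h(\Z)$ congruent to the identity modulo $N''$.

Make two members standard by Lemma~\ref{lm:standard}, and match their remaining high ends by Lemma~\ref{lm:offsets}. If $h\neq2$, Lemma~\ref{lm:nielsen} shows that one lies in $\Omega$ if the other does. The same holds if $L'$ contains an interior element, since then every vector is good.

In the remaining case no vertex is rich, so $\Lambda$ has a directed cycle $b$, which we use as the first loop. Let $\varphi_0$ be the free coordinate of $\Delta$, and complete it to a basis $\varphi_0,\psi_0$ of the dual lattice. With a suitable sign, all vectors with $\varphi_0\geq D''$ are good, for a constant $D''$. Taking $H$ large, we have $\varphi_0(gb)\geq D''$.

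Changing the choice of $g$ changes the slope $\psi_0(gb)/\varphi_0(gb)$ by an arbitrary multiple of $N''$. The fractions with denominator less than $D''$ cut $[0,N'']$ into finitely many intervals. If two members have slopes in the same interval, every primitive vector between them is good, so Lemma~\ref{lm:nielsen} applies. For each interval, the corresponding vectors $\varphi_0\circ g$ form a regular set, because $g$ is constrained by congruences and two inequalities of the kind in Lemma~\ref{lm:empty}.
\end{proof}

\begin{lemma}\label{lm:cosets}
Let $\Omega$ be a closed class. Consider gathered systems with given marked loops and a given form of routing, with each free end written $mu$ for a given anchor $m$. For each free end of an unmarked edge, suppose we have
\begin{itemize}
\item a Presburger set $U\subseteq M$ that is finite or contains all multiples of some power of $\omega$, and
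\item a subgroup $A\leq L_0$ of corank at most one in $L$.
\end{itemize}
Suppose that, while each $u$ lies in its set $U$, changing $u$ within $uA$ preserves membership in $\Omega$. Then the members of $\Omega$ with each $u$ in its set $U$ form a definable set.

The condition $A\leq L_0$ may be dropped if $L_0$ and the moduli of the routing loops with finite $U$ always generate a subgroup of finite index.
\end{lemma}

\begin{proof}
Begin with the patterns that prescribe the ends that are not free, the marked loops, and the ends with finite $U$. Consider one of these, with its constant $H$. For each remaining end, all but finitely many of the possible cosets $uA$ contain an element of $U$ divisible by $\omega^H$.

So a system can be changed to fit the pattern, unless some end has one of finitely many exceptional cosets. In that case change this end to a chosen representative, add it to the pattern, and repeat. This stops after at most $2k$ steps and produces finitely many patterns. Our set is thus a finite union of preimages of the sets in Lemma~\ref{lm:cells} under Presburger relations. These relations are compatible if each $A\leq L_0$. Under the alternative hypothesis the sets are Presburger.
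\end{proof}

Taking $U=M$ and $A$ trivial gives the following.

\begin{corollary}\label{co:rankone}
If $L$ has rank one, every class of unmarked systems is definable.
\end{corollary}

\begin{proposition}\label{pr:positive}
Let $L$ have rank two. Let $\Omega$ be a closed class with no frozen cycle, such that $L_0$ contains a positive element. Then $\Omega$ lies in a definable union $\C$ of closed classes with the same $L_0$, in which every class other than $\Omega$ has a frozen cycle.
\end{proposition}

\begin{proof}
In a gathered system, consider a free end of an unmarked edge that is not a routing loop. It drains, without its own edge, to an anchor of some type $F$ or to a loop whose modulus has support $F$. If $L_0$ has a positive element of support $F$, the end can be multiplied and divided by one from a fixed finite set. For an anchor, a marked loop, or a non-big loop on a ray, this is done by slides. Otherwise use Lemma~\ref{lm:above} or Corollary~\ref{co:ray}. For such an end take $U=M$, and let $A$ be generated by that element.

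Suppose $L_0$ has rank two. Apart from finitely many, each positive element is divisible by some $\omega_{S_i}^N$. So Lemma~\ref{lm:long} supplies $U$ and $A$ for the routing loops. By Lemma~\ref{lm:cosets}, the gathered members of $\Omega$ form a definable set. Hence so does $\Omega$, and we take $\C=\Omega$.

Suppose $L_0$ has rank one, and fix a multiplier $s$. Consider the gathered members of $\Omega$ whose unmarked routing loops have moduli divisible by $s$. Every positive element fixing a point of $X$, and every marked modulus, has the support of $s$. So these members form a definable set, by Lemmas~\ref{lm:big}, \ref{lm:long} and~\ref{lm:cosets}.

Let $\C$ consist of the systems that land in $\Omega$ when we gather some routing and multiply the unmarked routing loops by $s$. It is definable. By Proposition~\ref{pr:sharp}, the choice of routing is immaterial, $\C$ is a union of classes containing $\Omega$, and any class in $\C$ with no frozen cycle is $\Omega$. An exit for a marked loop in a member of $\C$ would survive in $\Omega$, for a routing whose unmarked cycles avoid it. So these classes are closed.
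\end{proof}

\section{The isomorphism problem}\label{sc:end}

\subsection{Stars}\label{ssc:stars}

In this subsection and the next, $L$ has rank two, $L_X$ contains no positive element, and the systems we start from are unmarked. Thus $\W=\emptyset$ and all anchors are rigid.

Consider the pattern whose low ends are the first ends of the out-edges. Then $X'=X$ and no vertex is rich. Take $D$ so large that $D_0\geq H$. A \emph{star} at an anchor $p$ is a system fitting this pattern whose free ends all lie above $p$.

\begin{proposition}\label{pr:star}
A system with no frozen cycle is equivalent to a star at any given anchor. If $\beta\neq2$, any two such systems with the same positions are equivalent.
\end{proposition}

\begin{proof}
Among the gathered systems in the class, minimize first the number of routing loops with modulus in $B$, and then the number whose modulus is not big. We claim that both numbers are zero. If not, let $e$ be a loop counted by the first non-zero one, and let $\rho$ be its modulus. In the second case $\rho$ is interior.

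Suppose $e$ is sheltered. Mark it, and then mark frozen cycles as long as there are any. By Proposition~\ref{pr:persist} these are routing loops, and the resulting class has a member in which $e$ has an exit $f$. Gather a routing there whose unmarked cycles avoid $f$. By Lemma~\ref{lm:push}(c) we move the moduli of all unmarked routing loops out of $B$. In the second case Lemma~\ref{lm:push}(b), with $s=\rho^N$, then makes them deep. The marked moduli have only been rewritten, so the number in question has not grown.

If another marked loop now shares the anchor of $e$, we drop $e$ from the routing, contradicting minimality. Otherwise forget the marks and move $e$ along $f$, with a large exponent.

So $e=(q,q\rho)$ is unsheltered. It may fail to be an out-edge, or $q\rho$ may equal $q\rho'$ with $\rho'$ big. If neither holds, $q\rho$ lies above another anchor $m$, and we set $q^+=m$. If $m$ drained to $e$, we first slide the second end of $e_m$ many times around $e$. In every case $e$ is replaced in the routing by at most one cycle, whose modulus is big or divisible by a high power of $\rho$. This contradicts minimality.

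All routing loops are now big. By Remark~\ref{rm:deepen}, make one of them divisible by $\omega^{D_0}$. Multiply each of the others by a high power of its modulus, using Lemma~\ref{lm:big}, and slide its second end above the base of this loop. Now every anchor drains to this loop. Move it to $p$, and slide all other free ends above $p$ and many times around it. The result is a star.

Apply Lemmas~\ref{lm:standard} and~\ref{lm:offsets} to two stars at $p$. The moduli of their loops are generating $\beta$--tuples of $L/L_X$, a quotient of $\Z^2\times\Z/2$. For $\beta\geq3$ the group $\SL_\beta(\Z)$ is transitive on such tuples: the only possible invariant is a determinant modulo $2$ (see \cite{ACK2}). For $\beta=1$ only one generator of $L/L_X\cong\Z$ has a positive representative. So Lemma~\ref{lm:nielsen} applies.
\end{proof}

\subsection{Systems of Betti number two}

\begin{proposition}\label{pr:mixed}
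Suppose $\beta=2$ and $L_X$ is infinite, and put $L_1=L_X$. A class $\Omega$ with no frozen cycle lies in a definable union $\C$ of classes, in which every other class has a frozen cycle.
\end{proposition}

\begin{proof}
We may take $\varphi>0$ on positive elements, and then it takes each value on finitely many of them. Call a positive element $\rho\notin B$ \emph{long} if it is not deep, it is divisible by some $\omega_{S_i}^N$, and $\rho L_X$ contains a deep element. All but finitely many positive elements are deep or long. To \emph{deepen} a long loop is to replace $\rho$ by a deep element of $\rho L_X$. The choice does not matter, by Lemma~\ref{lm:big}.

A gathered system has at most two routing loops. Deepening a long routing loop $e$ that is not frozen is an equivalence in each of these cases:
\begin{enumerate}
\item $e$ is big;
\item no routing loop has modulus in $B$;
\item $e$ is sheltered, and the other routing loop is not frozen once $e$ is marked.
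\end{enumerate}
Case (a) is Lemma~\ref{lm:big}. In the others, if $e$ is sheltered, mark it and pass to an exit. Then $L_0$ has rank two, and Lemmas~\ref{lm:push}(a) and~\ref{lm:big} make the other routing loop interior. The last part of Lemma~\ref{lm:exit} deepens $e$, and Lemma~\ref{lm:transport} brings it back. If $e$ is unsheltered, Lemma~\ref{lm:exit} applies directly, after temporarily deepening the other loop if it is big.

Deepening a frozen long cycle sends a class to a class, by Proposition~\ref{pr:persist} and Lemma~\ref{lm:transport}. Let $\C$ be the union of the classes that lead to $\Omega$ by zero or more such steps. For a gathered system $\e$, let $\e^\flat$ be obtained by deepening all long routing loops. If each of them is frozen or satisfies (a), (b) or (c), then
\begin{equation}\label{eq:flat}
\e\in\C\iff\e^\flat\in\Omega.
\end{equation}
The right side is a definable condition, by Lemma~\ref{lm:cosets}. For a deep loop and the ends draining to it take $A=L_X$. The other routing loops have finitely many possible moduli, and for ends draining to one of them let $A$ be generated by its modulus.

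It remains to treat systems with two routing loops $g$ and $e$, where $g$ has modulus in $B$ and the modulus $\rho$ of $e$ is long but not big. All other edges separate the graph. Let $mu$ be a free end of such an edge $f$. A chain from $m$ to a point above $mu$ can first meet $f$ only at that end. So the type of $m$ in $X/(\e-f)$ contains $\supp u$.

If $m$ drains to $g$, and the modulus of $g$ is on a ray $i$ with $u\in M_{S_i}$, then slides reduce $u$ to a finite set. Otherwise $m$ has full type, and $u$ can be changed by a finite index subgroup independent of $\rho$. This follows from Lemma~\ref{lm:above} if that side of $f$ contains an interior loop. If it does not, the stabilizer of $m$ has rank two and is generated by the modulus of $g$ and some of the $L_j$.

So a compatible relation, consisting of equivalences, reduces us to finitely many families in which only $\rho$ varies. In each we may assume that $\rho$ ranges over a half-line $\rho_0s^j$, where $s$ is the $N$th power of an element on a ray in the group generated by $L_X$ and the modulus of $g$.

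Suppose that in some member of a family, $e$ is not frozen and (c) fails. If $e$ is sheltered, then it is not frozen once $g$ is marked, as in the proof of Lemma~\ref{lm:push}(c). By Lemma~\ref{lm:long} the family then lies in one class. If $e$ is unsheltered the same argument works without marking $g$, since Lemma~\ref{lm:big} allows moduli of routing loops. In every other family \eqref{eq:flat} holds throughout. So $\C$ is definable.
\end{proof}

Now suppose $\beta=2$ and $L_X$ is finite, so that $L/L_X\cong\Z^2$. Either there are more edges than anchors, or every edge is an out-edge. In the second case exactly one component $C$ has two anchors $p,q$, and the others have one. A star at $p$ is then standard, with loops $(p,pa)$ and $(q,qb)$. Call a positive element $g$ \emph{loose} if $pg$ lies above $q$ and $qg$ lies above $p$. The elements $a$ and $b$ are loose, and so are all multiples of a loose element.

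\begin{proposition}\label{pr:sector}
Suppose $\beta=2$ and $L_X$ is finite. Consider two stars at $p$ with the same positions.
\begin{enumerate}
\item If there are more edges than anchors, the stars are equivalent.
\item Otherwise, let their moduli be $(a,b)$ and $(a',b')$. They are equivalent if and only if these bases have the same orientation and every primitive vector between $a$ and $a'$ is loose.
\end{enumerate}
The condition in (b) is decidable.
\end{proposition}

\begin{proof}
All but finitely many vectors between $a$ and $a'$ are divisible by $\omega^c$, hence loose. This gives decidability. To prove an equivalence it suffices to match the two moduli modulo $L_X$, by Lemmas~\ref{lm:big} and~\ref{lm:offsets}.

In (a) the two loops may be written $(p,pa)$ and $(pu,pub)$. While $a,b$ are interior we may swap them, slide the second over the first, or reverse the second and slide. So bases of interior vectors with a common vector are connected, and the Farey property finishes the proof.

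In (b), while $a,b$ are loose we may multiply either by the other, or pass to $(b,b^r/a)$ by a connection. So the condition is sufficient.

For necessity, work modulo signs. Out-edges are unique here, since two assignments would differ on a closed chain of edges with both ends in anchors, and a routing cannot use such a chain. No swap is possible. An elementary slide of the first end of an out-edge is a composition of two slides of second ends. So we need only consider slides of second ends and connections.

We first eliminate a component with a single anchor $m$, in the manner of \cite{ACK1}. It is free on $m$. If $e_m=(m,y)$ is not a loop, delete it and replace each $mu$ by $yu$. If $e_m$ is a loop, some other edge $f$ has an end $mu$ with $u$ dividing a power of the modulus. First move the loop along $f$. Different choices give results that differ by a connection and slides.

This operation respects equivalence, as we check for one move.
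\begin{itemize}
\item If $e_m$ is a loop neither before nor after, the move induces slides or a connection.
\item If it is a loop on one side only, the move is a connection with, or a slide over, an admissible $f$. With this choice of $f$ the two results agree.
\item If it is a loop on both sides, then either some admissible $f$ is unchanged, and the move commutes with the connection along $f$, or the move slides $f$ over $e_m$.
\end{itemize}

So we may assume $X=C$. A system is a pair of edges $(p,x)$, $(q,y)$, where $x=pa$ and $y=qb$ in $X_S$ for a basis $a,b$. Slides and connections change this basis by matrices of determinant one. Thus the orientation is invariant.

The cycles of routings have modulus $a$ (if $x$ lies above $p$), $b$ (if $y$ lies above $q$), or $ab$ (if $x$ lies above $q$ and $y$ above $p$). Order the positive directions so that $a>ab>b$ whenever these occur. Two systems related by one move have such a modulus in common. A connection keeps its loop. A slide of $x$ from above $q$ to above $y$ keeps $b$ if $y$ lies above $q$, and otherwise turns $ab$ into the new $a$.

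Let $g$ be positive, with $pg$ not above $q$. We claim that having a cycle of modulus $\geq g$ is invariant. Suppose that a move destroys this property. Then there are cycles with moduli $\rho\geq g>\sigma$. These form a basis, so $\rho$ divides $g$, and $p\rho$ does not lie above $q$. This excludes $(\rho,\sigma)=(ab,b)$. So $\rho=a$, the point $x$ does not lie above $q$, and $\sigma=b$. But then $x$ cannot slide, and the only connection available moves the loop $a$. This proves the claim.

Finally suppose that $g$ lies between $a$ and $a'$ and is not loose. By symmetry, $pg$ is not above $q$. In each star the cycles lie strictly on one side of $g$, since otherwise $g$ would be a multiple of a loose element. The two stars lie on opposite sides, so they are inequivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:systems}]
We may assume that the two systems $\e,\e'$ have the same positions. Run the following searches in parallel.
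\begin{enumerate}
\item Search for a sequence of moves from $\e$ to $\e'$.
\item Search for a group $L_1$ and a definable set that is closed under test moves and contains exactly one of $\e,\e'$.
\item In the situation of Proposition~\ref{pr:sector}(b), search for equivalent systems that have loops with loose interior moduli at $p$ and $q$, and that violate its condition.
\end{enumerate}
Success in (b) proves inequivalence, by Lemma~\ref{lm:test}. So does success in (c), by the proof of necessity above. We must show that one of them succeeds when $\e\not\sim\e'$.

In rank one this is Corollary~\ref{co:rankone}. In rank two, consider the closed classes obtained from $\e$ or $\e'$ by successively gathering and marking sheltered cycles. Choose one, $\Omega$, with as many marks as possible, say from $\e$. It has no frozen cycle.

Suppose $L_0$ contains a positive element. Take $\C$ from Proposition~\ref{pr:positive}, and pass to the corresponding set of unmarked systems. This set is definable and contains $\e$. It is closed under test moves, by Corollary~\ref{co:unmark} and Lemma~\ref{lm:test}. If it contained $\e'$, then $\e'$ would give a class in $\C$ other than $\Omega$. That class has a frozen cycle, and marking it would contradict maximality.

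Otherwise there are no marks, and neither system has a frozen cycle. By Proposition~\ref{pr:star}, $\beta=2$. Now Proposition~\ref{pr:mixed} or Proposition~\ref{pr:sector} applies.
\end{proof}

\subsection{From labeled graphs to systems}

Let $\Gamma$ be a labeled graph with vertex set $V$, and let $P$ be a finite set of primes containing those that divide its labels. Each edge of $\Gamma$ is a pair of points of $V\times M_P$, so slides, swaps and connections make sense. Points that are equal in the quotient by all edges are called \emph{conjugate}. The relation ``above'' in this quotient is a preorder, whose classes are the \emph{quasi-conjugacy classes}. Let $S_v$ be the type of $(v,1)$ in the quotient.

We use the following results of Ascari, Casals-Ruiz and Kazachkov \cite{ACK1}. Every labeled graph can be changed algorithmically into a \emph{totally reduced} one with the same group. In such a graph $(v,1)$ is conjugate only to points over $v$, and if $S_v\neq\emptyset$ then $(v,1)$ is the base of a loop whose modulus has support $S_v$. An \emph{induction} multiplies the labels at $v$ of all other edges by an element of $M_{S_v}$. The choice of loop is immaterial up to a swap. All these moves preserve the group.

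\begin{theorem}[\cite{ACK1}]\label{th:ack}
Suppose two totally reduced graphs define isomorphic groups, other than $\Z$, $\Z^2$ and the Klein bottle group. Then one is carried to the other by sign changes and inductions, followed by slides, swaps and connections.
\end{theorem}

Let $Q$ be a quasi-conjugacy class, and $S$ the type of its points. Modulo conjugacy, $Q$ is an orbit $K_S/L_Q$. The group $L_Q$ is generated by integral moduli, so its rank is at most $d(G)$. Let $X_Q$ be the image of $Q$ in the quotient by the edges in classes strictly below $Q$. It is a finitely generated $M_S$--set that depends only on the conjugacy relation. The edges in $Q$ form a system $\e_Q$ over it. All of these data are computable.

Slides, swaps and connections preserve the conjugacy relation. An edge slides only over edges in its own or lower classes, and the other two moves involve a single class. Hence two graphs on $V$ are related by these moves if and only if they have the same conjugacy relation and, for each $Q$, their systems are equivalent without translations. This independence of the classes is proved in \cite{ACK2}.

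\begin{proof}[Proof of Theorem~\ref{th:main}]
The three exceptional groups are recognized from their reduced graphs. So let $\Gamma,\Gamma'$ be totally reduced graphs to which Theorem~\ref{th:ack} applies. Isomorphism of finitely presented groups is recursively enumerable, so it suffices to enumerate proofs of non-isomorphism. There are finitely many bijections of vertices and of edges, and we fix one of each.

The class $Q_v$ of $(v,1)$ is minimal. Write $L_v$ for its group. These data are unchanged by the moves, so we may assume that they agree for $\Gamma$ and $\Gamma'$. An induction by an element of $L_v$ is a composition of slides and swaps: use Lemma~\ref{lm:above}(b) for edges in $Q_v$, and slides for the others. So, up to the other moves, sign changes and inductions give an action of the finitely generated abelian group $\Theta=\prod_vK_{S_v}/L_v$.

Consider the $\theta\in\Theta$ for which $\theta\Gamma$ and $\Gamma'$ have the same conjugacy relation, with corresponding edges in the same positions. They form a Presburger set, which is empty or a coset of a subgroup $\Theta_1$. This subgroup does not change the classes of the systems $\e_{Q_v}$. For each other class $Q$ containing an edge, it acts on $X_Q$ by automorphisms preserving positions.

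An anchor of $X_Q$ that is not saturated has only finitely many points over each position, because its type is empty or the support of a ray. Hence a finite index subgroup $\Theta_2\leq\Theta_1$ acts trivially on all unsaturated components, and multiplies each saturated component by an element of $L_Q$. This subgroup is Presburger, so we can compute generators and coset representatives.

We are left with finitely many questions of the following form. Is there $\theta\in\Theta_2$ such that $\theta\e_Q$ and $\e_Q'$ are equivalent without translations for every $Q$?

Let $T$ be the product of the groups $L_Q/L_j$, over all saturated components of all the $X_Q$. The elements of $T$ that carry each $\e_Q$ into the class of $\e_Q'$ form a coset of a subgroup, or the empty set. Subgroups of a finitely generated abelian group are separable. So if the image of $\Theta_2$ misses this set, it misses it modulo $n$th powers for some $n$.

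Thus the answer is negative if and only if, for some $n$, each of the finitely many classes $\theta$ of $\Theta_2$ modulo $n$th powers has $\theta\e_Q\not\sim\e_Q'$ for some $Q$. Here $\sim$ is the equivalence of Definition~\ref{def:moves}, with this $n$. For each $n$ this condition is decidable by Theorem~\ref{th:systems}. So non-isomorphism is recursively enumerable, and the theorem follows.
\end{proof}

\begin{remark}
The proof uses only that $L_Q$ has rank at most two for the classes $Q$ containing an edge of a totally reduced graph. This can hold when $d(G)$ is arbitrarily large.
\end{remark}

\end{document}
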